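# Sharp bounds on accretion disks around regular black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Bardeen and Hayward black holes belong to a class of static metrics with infinitely many nonnegative parameters, which also contains the black holes of four-dimensional quasi-topological gravity with nonnegative couplings. We bound the thin accretion disk over this whole class. The limits depend only on the order $k$ of the first correction to the mass function, $\delta M\sim r^{-k}$. The largest efficiency of converting mass into radiation is 53.25% for $k=1$, 10.10% for $k=2$ (the Bardeen order) and 6.30% for $k=3$ (the Hayward order). The smallest radius of the inner edge is $2.977M$ for $k=2$ and $5.237M$ for $k=3$. Regular black holes come arbitrarily close to each limit. For $k\ge2$ the flux, temperature and luminosity derivative exceed the Schwarzschild ones at every radius. In quasi-topological gravity they increase with every coupling and are bounded by those of the extremal Gauss–Bonnet metric. Finally, a nonrotating quasi-topological black hole can mimic the inner edge of a Kerr disk only up to spin 0.227.

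## 1 Introduction

General relativity describes the exterior of black holes with great success, but it predicts that gravitational collapse ends in a singularity [1]. Horizon-scale observations [2] now make it reasonable to ask whether a mechanism that removes the singularity could leave a trace outside the horizon.

Regular black holes are the simplest setting for this question. The first examples, due to Bardeen [3] and Hayward [4], have a de Sitter core and were later embedded in larger families [5]. Regular black holes also arise as vacuum solutions of quasi-topological gravity, first in five or more dimensions [6] and then in four [7,8]. These theories contain an infinite tower of unknown couplings, so a prediction for one choice of couplings says little about the theory as a whole.

The light received from a black hole comes mostly from the gas around it, and the standard description of a thin disk is that of Novikov, Page and Thorne [9,10]. Rezaei Akbarieh, Khoshragbaf and Atazadeh [11] applied it to the Bardeen and Hayward metrics at the critical values of their parameters. They found that the innermost stable circular orbit (ISCO) moves inward, that the disk becomes hotter and more efficient, and that a small Kerr spin can be mimicked. Further models were studied numerically in [12–14], and a three-parameter quasi-topological family in [15]. The ISCO and the disk of the four-dimensional Gauss–Bonnet metric [16] were obtained in [17,18]. On the general side, Cen and Song [19] derived $r_{\rm isco}\le6M$ from conditions on the matter and left the lower bound open.

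This motivates us to ask how large these effects can be when the model is not fixed. We treat all values of infinitely many couplings at once and determine the optimal lower bound on the ISCO and upper bound on the efficiency. We also prove inequalities between entire flux profiles. The disk equations and the Gauss–Bonnet solution are known. The new results are the extremal properties and the comparison principle behind the flux inequalities. All arguments are analytic, and the decimal numbers are values or roots of expressions displayed in the text.

Section 2 introduces the metrics and bounds the ISCO. Section 3 treats the thin disk, Sect. 4 the efficiency, and Sect. 5 the comparison with a spinning black hole. Section 6 concludes.

## 2 Hayward and Bardeen black holes and their generalizations

We use geometric units with $2M=1$ and restore $M$ in the final results. The line element is

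$$ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Sigma^2,\qquad f=1-r^2\xi^3, \tag{1}$$

where $d\Sigma^2$ is the metric of the unit sphere and $\xi(r)$ is determined by

$$\xi^3\,[1+G(\xi)]=\frac1{r^3},\qquad G(\xi)=\sum_{j\ge k}c_j\xi^j,\qquad c_j\ge0. \tag{2}$$

Here $j$ and $k\ge1$ are integers, and the effective mass is $M/(1+G)$. We speak of a *black hole of order $k$* when $G\not\equiv0$ and $f$ has a zero within the radius of convergence of $G$. We allow $c_k=0$, so each class contains those of higher order.

For integer $\nu$, the choice $1+G=(1-\ell^\nu\xi^\nu)^{-3/\nu}$ has order $\nu$ and gives

$$f=1-\frac{r^2}{(r^\nu+\ell^\nu)^{3/\nu}}. \tag{3}$$

This is the Fan–Wang metric for $\nu=1$, the Bardeen metric for $\nu=2$ and the Hayward metric for $\nu=3$.

The vacuum equation of quasi-topological gravity is $h(\psi)=2M/r^3$, with $\psi=(1-f)/r^2=\xi^3$ [7,8]. When $h=\psi+\dots$ is a power series with nonnegative coefficients, this is Eq. (2) with only multiples of 3 among the powers $j$. We call these black holes *quasi-topological*. Nonnegative coefficients and a finite radius of convergence are the sufficient conditions for regularity given in [7]. The theories of [7] have no $\psi^2$ term, so their black holes have order 6. Those of [8] include the Hayward metric. The single term $G=c_3\xi^3$ gives the Gauss–Bonnet metric.

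Let $\partial=\xi\,d/d\xi$ and define

$$G_p=\partial^pG,\qquad y_p=\frac{G_p}{1+G},\qquad n=1+\frac{y_1}{3}. \tag{4}$$

Then $d\ln r=-n\,d\ln\xi$ and $\partial y_p=y_{p+1}-y_1y_p$ for $p\ge1$. The Cauchy–Schwarz inequality $G_1^2\le GG_2$ gives $\partial y_1>0$. The compactness $\varphi=1-f$ and its logarithmic slope are

$$\varphi=\frac{\xi}{(1+G)^{2/3}}=\frac1{r(1+G)},\qquad \sigma=-\frac{d\ln\varphi}{d\ln r}=\frac{3-2y_1}{3+y_1}. \tag{5}$$

If $y_1$ reached $3/2$ before the horizon, $\varphi$ would decrease from there on and never reach 1. Hence $y_1<3/2$ and $0<\sigma<1$ outside the event horizon $\xi=\xi_h$, and $\varphi$ increases inward from 0 to 1. Equation (5) also shows that $\xi_h>1$.

A circular geodesic has angular velocity $\Omega$, specific energy $E$ and specific angular momentum $L$ given by

$$q\equiv r^2\Omega^2=\frac{rf'}{2}=\frac{\sigma\varphi}{2},\qquad N^2\equiv f-q=1-\frac{9\varphi}{2(3+y_1)},\qquad E=\frac fN,\qquad L=\frac{r^2\Omega}{N}. \tag{6}$$

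They satisfy $E-\Omega L=N$ and $dE=\Omega\,dL$. The shear rate $\kappa=-d\ln\Omega/d\ln r$ equals $3/2$ for Schwarzschild. Differentiating $q=\sigma\varphi/2$ gives its deficit,

$$D\equiv3-2\kappa=\frac{y_1}{n}+\frac{y_2-y_1^2}{W}>0,\qquad W=1-\frac{y_1^2}{3}-\frac{2y_1^3}{27}. \tag{7}$$

Since $dN^2/d\ln r=2\kappa q$, we also have

$$\frac{d\ln L}{d\ln r}=2-\gamma=\frac{f(1+D)-2\sigma\varphi}{2N^2},\qquad \gamma\equiv\frac{\kappa f}{N^2}. \tag{8}$$

An orbit is stable when $\gamma<2$, or equivalently when

$$\varphi<\Phi\equiv\frac{1+D}{1+D+2\sigma}=\frac{P}{Q},\qquad
\begin{aligned}P&=27(1+y_1+y_2)-45y_1^2-8y_1^3,\\ Q&=27(3-y_1+y_2)-45y_1^2.\end{aligned} \tag{9}$$

Throughout, $r_{\rm isco}$ denotes the outermost marginally stable orbit, where a disk fed from large distances ends. This orbit exists. In the stable region connected to infinity we have $E<1$, so $N>f>0$. On the other hand, $N^2$ must vanish somewhere outside the horizon, because $N^2>0$ means that $f/r^2$ increases inward.

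From $D>0$ and $\sigma<1$ we get $\Phi>1/3$. Equation (5) then gives, for every order,

$$\varphi_{\rm isco}>\tfrac13,\qquad r_{\rm isco}<6M, \tag{10}$$

in agreement with [11,19].

For the opposite bound, let $k\ge2$. The horizon condition is $G(\xi_h)=\xi_h^{3/2}-1$. Dividing it by its right-hand side, we find

$$\sum_{j\ge k}\frac{c_j}{C_j}\le1,\qquad C_j\equiv\max_{\xi\ge1}\frac{\xi^{3/2}-1}{\xi^j}=\frac{3}{2j-3}\left(\frac{2j-3}{2j}\right)^{2j/3}. \tag{11}$$

The $C_j$ decrease with $j$, and $C_2=0.47247$, $C_3=1/4$, $C_4=0.17133$, $C_6=27/256$. The function $G^*=C_k\xi^k$ describes a black hole with a degenerate horizon, whose quantities we mark with a star. For $k=3$ it is the extremal Gauss–Bonnet black hole.

Put $\bar\xi=0.64$ for $k=2$ and $\bar\xi=0.39$ for $k\ge3$. For $\xi\le\bar\xi$ and $j>k$,

$$(1+G^*)\,\frac{j^2}{k^2}\,\frac{C_j}{C_k}\,\xi^{j-k}<1. \tag{12}$$

For $k=2$ the left side is at most $1.2\times2.25\times0.53\times0.64$ when $j=3$, and at most $1.2\times0.37\times1.64$ when $j\ge4$. For $k\ge3$ it is at most $1.02\,(0.39\times16/9)^{j-k}$.

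For $p=0,1,2$, Eq. (12) implies $C_j\xi^j(j^p-y_p^*)\le y_p^*$, with equality for $j=k$. Multiplying by $c_j/C_j$ and summing gives $G_p-y_p^*G\le y_p^*$. Thus

$$G\le G^*,\qquad y_1\le y_1^*<\tfrac13,\qquad y_2\le y_2^*\qquad(\xi\le\bar\xi). \tag{13}$$

In this range $\Phi$ increases with both $y_1$ and $y_2$. Indeed, $\sigma$ decreases with $y_1$, while for $y_2\ge y_1^2$

$$\frac{\partial D}{\partial y_2}=\frac1W>0,\qquad \frac{\partial D}{\partial y_1}\ge\frac1{n^2}-\frac{2y_1}{W}>0.$$

Next we locate the ISCO of $G^*$. At $\xi=\bar\xi$, Eqs. (5) and (9) give $(\varphi^*,\Phi^*)=(0.5688,\,0.5676)$ for $k=2$ and $(0.3862,\,0.3800)$ for $k=3$. For $k>3$, Eq. (13) applied at order 3 shows that $\varphi^*>\Phi^*$ there as well. So the ISCO lies at $\xi<\bar\xi$.

It is the only root of $\varphi^*=\Phi^*$ in this range, and it is simple. To see this, write $y=y_0^*$, so that $y_p^*=k^py$, $\partial y=ky(1-y)$ and $\partial\ln\varphi^*=1-2ky/3$.

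- For $k\ge3$, $Q$ increases with $y$ and $P\ge27$. Hence $\partial\ln\Phi^*\le k^2(k+1)y<0.54$, whereas $\partial\ln\varphi^*>0.97$.
- For $k=2$ we have $y<1/6$ and $y\,dQ/dy>-0.02\,Q$. Also $0.4P-y\,dP/dy=10.8-97.2y+288y^2+166.4y^3>0$. Hence $\partial\ln\Phi^*<0.84(1-y)<\partial\ln\varphi^*$.

The roots are $\xi=0.6340$, $0.3802$ and $0.33495$ for $k=2$, 3 and 6.

Now compare an arbitrary black hole of order $k$ with $G^*$ *at equal compactness* $\varphi\le\varphi^*_{\rm isco}$. Because $G\le G^*$, it reaches this compactness at a value of $\xi$ no larger than $G^*$ does. The functions $G^*$ and $y_p^*$ increase with $\xi$, so Eq. (13) yields

$$r(\varphi)\ge r^*(\varphi),\qquad y_1(\varphi)\le y_1^*(\varphi),\qquad \Phi(\varphi)\le\Phi^*(\varphi). \tag{14}$$

The last inequality shows that stability is lost at some $\varphi_{\rm isco}\le\varphi_{\rm isco}^*$. The first then proves that **every black hole of order $k\ge2$ satisfies**

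$$r_{\rm isco}\ge r^*_{\rm isco}\simeq\begin{cases}2.977M,&k=2,\\ 5.237M,&k=3,\\ 5.971M,&k=6.\end{cases} \tag{15}$$

The metric $G^*$ is singular at the center, but the bound cannot be improved by demanding regularity. Choose $R$ larger than the horizon value of $\xi$ for $G^*$, and take

$$G=(1-\epsilon_1)\,G^*+\epsilon_2\,\frac{(\xi/R)^{3k}}{1-(\xi/R)^3}. \tag{16}$$

The first term alone makes $\varphi$ exceed 1, so a horizon exists when $\epsilon_2$ is small enough compared with $\epsilon_1$. The simple pole makes $\xi$ an analytic function of $r^3$ near the center. Therefore $f=1-R^3r^2+O(r^5)$, a de Sitter core with bounded curvature.

As $\epsilon_1,\epsilon_2\to0$, $G$ converges to $G^*$ with all derivatives on $\xi\le\bar\xi$. Since the root above is simple, the ISCO and all disk quantities converge too. When $k$ is a multiple of 3, these regular black holes are quasi-topological.

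## 3 Relativistic thin accretion disk

We consider a steady thin disk on circular geodesics with zero torque at the ISCO. Its self-gravity and the recapture of its radiation are neglected. The flux from one face, the temperature and the derivative of the luminosity at infinity are [9,10]

$$\mathcal F=-\frac{\dot M}{4\pi r}\frac{\Omega'}{N^2}\int_{r_{\rm isco}}^rN\,dL,\qquad T=\left(\frac{\mathcal F}{\sigma_{\rm SB}}\right)^{1/4},\qquad \frac{d\mathcal L_\infty}{d\ln r}=4\pi r^2E\,\mathcal F. \tag{17}$$

We set $\mathcal F=0$ inside the ISCO and always compare disks at equal $M$, $\dot M$ and areal radius $r$. By Eq. (8),

$$\mathcal F(r)=\frac{\dot M}{4\pi r^2}\,A(r)\int_{r_{\rm isco}}^r\rho\,\Omega(\rho)\,[2-\gamma(\rho)]\,d\rho,\qquad A=\frac{\kappa\Omega}{N^2}. \tag{18}$$

A smaller ISCO does not by itself imply a larger flux, because the same deformation reduces $\Omega$ and $A$. We first find conditions under which the gain exceeds the loss.

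Consider a one-parameter family of metrics of equal mass on $r\ge r_0$, starting from one with $N^2>0$. Let $\delta$ denote the derivative along the family at fixed $r$, and put $\Delta=-\delta\kappa$. Suppose that every member satisfies

$$\tfrac43\le\kappa\le\tfrac32,\qquad \tfrac32-\kappa\le\tfrac43\,q. \tag{19}$$

Suppose also that each member has a positive function $X(r)$ and positive constants $\vartheta,b$ such that

$$\vartheta X\le\Delta\le X,\qquad r^bX\ \text{is nonincreasing},\qquad 2\vartheta>\frac34+\frac2b. \tag{20}$$

Define $\alpha=-\delta\ln\Omega$, $\zeta=\delta f/f$ and $w=q/N^2$. Integration from infinity gives

$$\alpha=\int_r^\infty\Delta\,d\ln\rho\le\frac Xb,\qquad \delta f=4\int_r^\infty q\alpha\,d\ln\rho. \tag{21}$$

In particular $\delta N^2=\delta f+2q\alpha>0$, so $N^2$ stays positive. The functions $\alpha$, $\zeta$ and $w$ are positive and decrease with $r$. Moreover,

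$$-\frac{d\ln(q\alpha)}{d\ln r}=2\kappa-2+\frac{\Delta}{\alpha}\ge\frac23+\vartheta b>\frac53 .$$

It follows that $\delta f\le3q\alpha$, and so $\zeta\le3w\alpha$.

Since $\gamma=\kappa(1+w)$ and $w\ge q$, Eq. (19) gives $\gamma\ge3/2$. The variation of $\gamma$ is

$$\mu\equiv-\delta\ln\gamma=\frac\Delta\kappa+w(2\alpha+\zeta)>0. \tag{22}$$

Thus $\gamma$ decreases along the family. Wherever $\gamma\le2$ we have $\gamma\ge3(2-\gamma)$, and the integrand of Eq. (18) obeys

$$\delta[\Omega(2-\gamma)]=\Omega[\gamma\mu-(2-\gamma)\alpha]\ge(3\mu-\alpha)\,\Omega(2-\gamma). \tag{23}$$

For the prefactors of the flux and of the luminosity derivative we find

$$\begin{aligned}-\delta\ln A&=\frac\Delta\kappa+\alpha+2w\alpha+(1+w)\zeta,\\ -\delta\ln(AE)&=\frac\Delta\kappa+\alpha+3w\alpha+\frac{1+3w}{2}\,\zeta.\end{aligned} \tag{24}$$

Both are at most $\Delta/\kappa+B$, where $B=\alpha+3w\alpha+(1+\tfrac32w)\zeta$ decreases with $r$. For $r_0\le\rho\le r$, the gain at $\rho$ minus the loss at $r$ is therefore at least

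$$\begin{aligned}(3\mu-\alpha-B)\big|_\rho-\frac\Delta\kappa\Big|_r
&=\Big[\frac{3\Delta}{\kappa}-2\alpha+3w\alpha+\big(\tfrac32w-1\big)\zeta\Big]_\rho-\frac\Delta\kappa\Big|_r\\
&\ge\Big(2\vartheta-\frac2b-\frac34\Big)X(\rho)>0.\end{aligned} \tag{25}$$

Take $r_0$ to be the ISCO of the first member. By Eq. (22), the later members are stable on all of $r\ge r_0$, so their ISCO is smaller. By Eq. (25), the contribution of each $\rho\in(r_0,r)$ to Eq. (18) increases. The new interval inside $r_0$ adds a positive amount.

We have obtained a **comparison principle**: *under conditions (19) and (20), the ISCO moves strictly inward, and $\mathcal F$, $T$ and $d\mathcal L_\infty/d\ln r$ increase strictly at every radius of the disk.* We apply it three times.

**Comparison with Schwarzschild.** Take any black hole of order $k\ge2$ and $r_0=3$, so that $\xi\le1/r\le1/3$. Equation (13) at order 2 gives

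$$G<0.053,\qquad y_1<0.1,\qquad y_2<0.2,\qquad y_1+y_2\le6C_2\xi^2<0.95\,\xi .$$

Using $y_2\ge2y_1$ in Eq. (7), we obtain

$$0.95\,(y_1+y_2)\le y_1+y_2-\tfrac43y_1^2\le D\le y_1+y_2. \tag{26}$$

Also $\partial\ln(y_1+y_2)\ge2-y_1>1.9$ and $n<1.034$, so $r^{1.8}(y_1+y_2)$ decreases with $r$.

The mass and $\kappa(r)$ determine $\Omega$ and $f$ by integration. We can therefore join Schwarzschild to the given metric through $\kappa_\lambda=3/2-\lambda D/2$, with $0\le\lambda\le1$. Along this family $\kappa_\lambda>1.35$ and $3/2-\kappa_\lambda<0.48\,\xi$, while $q_\lambda\ge\sigma\varphi/2>0.43\,\xi$. This gives (19). Condition (20) holds with $X=(y_1+y_2)/2$, $\vartheta=0.95$ and $b=1.8$. Hence **for every black hole of order $k\ge2$**

$$\mathcal F(r)>\mathcal F_{\rm Schw}(r)\qquad\text{for all } r>r_{\rm isco}, \tag{27}$$

and the same holds for the temperature and the luminosity derivative.

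The restriction $k\ge2$ is necessary. The function $G=c_1\xi$ has a horizon for every $c_1$. As $c_1\to\infty$ at fixed $r$, we have $\Omega\to0$ and $N\to1$. Equation (17) gives $\mathcal F\le\dot M\kappa\Omega^2/(4\pi N^3)\to0$, so Eq. (27) fails. A small pole term as in Eq. (16) makes this example regular.

**The Bardeen family.** We use $\ell^2\le4/27$ as the parameter and work on $r\ge7/3$. With $x=\ell^2/r^2\le4/147$,

$$\kappa=\frac{5}{2(1+x)}-\frac1{1-2x},\qquad q=\frac{1-2x}{2r(1+x)^{5/2}},\qquad r^2\Delta=\frac5{2(1+x)^2}+\frac2{(1-2x)^2}. \tag{28}$$

Thus $4.5\le r^2\Delta\le4.61$, $\kappa>1.37$, $3/2-\kappa<0.3/r$ and $q>0.44/r$. Conditions (19) and (20) hold with $X=4.61/r^2$, $\vartheta=0.97$ and $b=2$.

At the critical value of $\ell$ we have $\gamma(7/3)\simeq2.03$. By Eq. (22), $\gamma(7/3)>2$ for every smaller $\ell$ as well, so all these disks lie in $r>7/3$. Therefore **the three Bardeen profiles increase with $\ell$ at every radius of the disk**. The critical profiles plotted in [11] are the upper envelopes of the family.

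**Quasi-topological black holes.** By Eq. (15), all these disks lie in $r>2.6$, where $u\equiv\xi^3<0.057$. We join two of them by a straight line in the coefficients $c_j$, which preserves Eq. (11). Since $C_j\le1/4$ and $i^3u^{i-1}\le1$ for integers $i\ge1$, we have $G_p\le3^pu/4$ for $p\le3$. Hence

$$G<0.0143,\qquad y_1<0.043,\qquad y_2<0.129,\qquad y_3<0.385. \tag{29}$$

As before $D\le y_1+y_2\le3u$ and $q>0.43\,\xi$, which gives (19).

Let $g(\xi)$ be the final $G$ minus the initial one, and put $g_p=\partial^pg$. Suppose that

$$g>0,\qquad g_1\ge2.6\,g,\qquad g_2\ge2.6\,g_1,\qquad g_3\ge2.1\,g_2. \tag{30}$$

At fixed $r$, Eq. (2) gives $\delta\ln\xi=-g/[(1+G)(3+y_1)]$. For $p=1,2$ it follows that

$$(1+G)\,\delta y_p=g_p-g\left[y_p+\frac{y_{p+1}-y_1y_p}{3+y_1}\right]. \tag{31}$$

The bracket is positive, and it is below $0.09$ for $p=1$ and below $0.26$ for $p=2$. Equations (7) and (29) give $0.88\le\partial D/\partial y_1\le1$ and $1\le\partial D/\partial y_2\le1.001$. Consequently

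$$1.001\,(g_1+g_2)\ge\delta D\ge\frac{g_1+g_2-0.12\,g_1-0.34\,g}{1.0143}\ge0.91\,(g_1+g_2). \tag{32}$$

Moreover, $-d\ln(g_1+g_2)/d\ln r\ge2.1/n>2$. Since $\Delta=\delta D/2$, condition (20) holds with $X=1.001(g_1+g_2)/2$, $\vartheta=0.9$ and $b=2$.

The inequalities (30) are preserved by positive sums, and each $g=u^i$ satisfies them. Therefore **raising any couplings, as long as a horizon remains, shrinks the ISCO and raises all three profiles at every radius of the disk**. This includes increasing the Hayward length.

We can also move weight from the higher couplings to the lowest one. For a black hole of order $k=3m$, define

$$\widehat G(\xi)=G(\xi_h)\,(\xi/\xi_h)^k. \tag{33}$$

At $\xi_h$ it has the same value as $G$ and no larger $y_1$. It therefore describes a black hole with the same event horizon radius $r_h$. With $z=(\xi/\xi_h)^3<0.057$, the difference $\widehat G-G$ is a positive sum of the functions $g=u^m(1-z^{i-m})$ with $i>m$. For these,

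$$g_p=(3m)^pu^m\left[1-(i/m)^pz^{i-m}\right].$$

For $m=1$ and $i=2$, the ratios $g_1/g$, $g_2/g_1$ and $g_3/g_2$ exceed $2.8$, $2.6$ and $2.1$. In all other cases each ratio is at least $3m[1-(i/m)^3z^{i-m}]>2.7$. So (30) holds again. Finally, the coefficient of $\widehat G$ is at most $C_k$, by Eq. (11). We conclude that **every quasi-topological black hole satisfies**

$$\mathcal F_{\rm Schw}(r)\le\mathcal F(r)\le\widehat{\mathcal F}(r)\le\mathcal F^*(r)\qquad\text{for all } r. \tag{34}$$

The same chain holds for the temperature and the luminosity derivative, and the reversed chain holds for $r_{\rm isco}$.

For $k=3$, $\widehat{\mathcal F}$ is the flux of the Gauss–Bonnet metric with $h=\psi+r_h(2M-r_h)\psi^2$. Among all choices of couplings with a given mass and horizon radius, this metric has the hottest disk at every radius. The regular black holes (16) approach the upper envelope $\mathcal F^*$, and small couplings approach the lower one.

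## 4 Conversion efficiency of mass to radiation

Integrating Eq. (17) over the disk gives $\mathcal L_\infty=\eta\dot M$, with $\eta=1-E_{\rm isco}$. The monotonicity results of Sect. 3 therefore hold for $\eta$ as well. To bound it over the full classes, we write Eq. (6) as

$$E^2=\frac{(1-\varphi)^2}{1-\dfrac{9\varphi}{2(3+y_1)}}, \tag{35}$$

which decreases with $y_1$ at fixed $\varphi$.

By Eq. (10) the disk extends past $\varphi=1/3$, where $E^2<8/9$. For $k\ge2$, Eq. (14) and $\varphi_{\rm isco}\le\varphi^*_{\rm isco}$ give $E_{\rm isco}\ge E^*(\varphi_{\rm isco})\ge E^*_{\rm isco}$. Thus

$$1-\sqrt{8/9}<\eta\le\eta^*\simeq\begin{cases}10.10\%,&k=2,\\ 6.30\%,&k=3,\\ 5.733\%,&k=6.\end{cases} \tag{36}$$

The lower bound holds for $k=1$ too. The regular black holes (16) approach the upper bounds.

For $k=1$ the horizon condition does not bound $c_1$, and a different argument is needed. Define

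$$H=\varphi^{-3/2}=\xi^{-3/2}+\sum_{j\ge1}c_j\xi^{j-3/2}.$$

Every exponent has absolute value at least $1/2$, so $\partial^2H>H/4$. Outside the horizon $\partial H<0$. Hence $(\partial H)^2-H^2/4$ decreases toward the horizon, where it is at least $-1/4$. Since $\partial\ln H=y_1-3/2$, this means

$$y_1<\frac{3-s}{2},\qquad s\equiv\sqrt{1-\varphi^3}. \tag{37}$$

Substituting in Eq. (35), every circular orbit obeys

$$E^2>\mathcal E^2(\varphi)\equiv\frac{(1-\varphi)^2(9-s)}{9-s-9\varphi}. \tag{38}$$

The denominator is positive on a single interval starting at $\varphi=0$. Differentiating, and using $s^2=(1-\varphi)(1+\varphi+\varphi^2)$, we find that $d\mathcal E/d\varphi<0$ exactly when

$$18s+\frac{27(1-s^2)}{9-s}>4(1+\varphi+\varphi^2). \tag{39}$$

The left side increases with $s$ and the right side decreases. So $\mathcal E$ has a single minimum. It lies at $s=0.4772$, $\varphi_0=0.9175$, where $\mathcal E=0.4675$. Therefore **every black hole of the class (2) satisfies**

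$$\eta<1-\mathcal E(\varphi_0)\simeq53.25\%. \tag{40}$$

This constant is also optimal. For large $\Lambda$, keep only

$$c_1=\tfrac12\Lambda^{1/2},\qquad c_2=\tfrac12\Lambda^{-1/2}(1-3\Lambda^{-3/2}),$$

and put $x=\xi/\Lambda$. Then $H<1$ at $x=1$, so there is a horizon. As $\Lambda\to\infty$, $H$ tends to $(x^{-1/2}+x^{1/2})/2$ with all derivatives on compact subsets of $x>0$. This limit turns Eq. (37) into an equality.

Fix $\varphi_1<\varphi_0$. Orbits with $\varphi\le1/3$ are stable by Eq. (10). On $[1/3,\varphi_1]$, the function $E(\varphi)$ and its derivative converge to those of $\mathcal E$, so these orbits are stable for large $\Lambda$. Letting $\varphi_1\to\varphi_0$ shows that $\eta$ tends to the bound (40). A sufficiently small pole term with $R>\Lambda$ again makes the examples regular.

In the same limit $G\ge\Lambda^{3/2}x/2$ diverges at the ISCO, so $r_{\rm isco}/M\to0$ by Eq. (5). At order one there is thus no positive lower bound on the inner edge. Table 1 collects the results.

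**Table 1.** Optimal limits for each class, compared with single models. The radii and efficiencies of the two critical models are from [11]. The spins $a_r$ and $a_\eta$ are defined in Sect. 5.

| Black hole | $r_{\rm isco}/M$ | $\eta$ (%) | $a_r$ | $a_\eta$ |
|---|---|---|---|---|
| Schwarzschild | 6 | 5.719 | 0 | 0 |
| Limit of order 6 | 5.971 | 5.733 | 0.009 | 0.004 |
| Critical Hayward | 5.58 | 6.02 | 0.13 | 0.09 |
| Limit of order 3 | 5.237 | 6.300 | 0.227 | 0.161 |
| Critical Bardeen | 4.82 | 6.86 | 0.34 | 0.28 |
| Limit of order 2 | 2.977 | 10.10 | 0.786 | 0.681 |
| Limit of order 1 | 0 | 53.25 | beyond Kerr | beyond Kerr |

## 5 Black hole with non-zero spin

Prograde rotation also shrinks the ISCO and raises the efficiency, so a regular core can be mistaken for spin. For a Kerr black hole with dimensionless spin $a$ and ISCO at Boyer–Lindquist radius $xM$, the formulas of [20] can be written as

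$$a=\frac{\sqrt x}{3}\left(4-\sqrt{3x-2}\right),\qquad (1-\eta)^2=1-\frac{2}{3x},\qquad 1\le x\le6. \tag{41}$$

Both $a$ and $\eta$ decrease with $x$. Following [11], let $a_r$ be the Kerr spin with the same ISCO radius as a given static black hole of the same mass. Let $a_\eta$ be the spin with the same efficiency, a measure that does not depend on the radial coordinate.

Inserting Eqs. (15) and (36) in Eq. (41) gives the optimal upper limits in Table 1. In particular, **for all nonrotating quasi-topological black holes**

$$\sup a_r\simeq0.227,\qquad \sup a_\eta\simeq0.161. \tag{42}$$

In the theories of [7], where the quadratic term is absent, these limits fall to $0.009$ and $0.004$. At order two they rise to $0.786$ and $0.681$. At order one a nonrotating regular black hole can exceed even the extremal Kerr efficiency of 42.3%.

For the Hayward metric our value of $a_r$ agrees with the $0.126$ of [11]. For the Bardeen metric that paper quotes $0.164$, but its own radius $4.82M$ gives $a_r\simeq0.34$ in Eq. (41).

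As an application, consider LMC X-3 [21], for which [11] uses $a=0.21^{+0.18}_{-0.22}$. This interval contains zero and excludes none of the classes. A measurement of the inner edge that required $a_r>0.227$, however, would rule out every nonrotating quasi-topological black hole with nonnegative couplings at once. A fit to an observed spectrum would also have to include light propagation and the limits of the thin disk model.

## 6 Conclusion

We have extended the analysis of thin disks around the Bardeen and Hayward black holes to a class with infinitely many nonnegative parameters. The existence of a horizon is enough to bound the efficiency, by about 53.25%, 10.10% and 6.30% at orders one, two and three. From order two onward it also keeps the inner edge away from the center. These bounds are optimal among the regular members of each class.

The brightening found in [11] for two critical metrics holds at every radius for all black holes of order at least two, and it can fail at order one. In quasi-topological gravity the disk responds monotonically to every coupling, and its profiles lie between the Schwarzschild and extremal Gauss–Bonnet ones. For the theories of [7] with nonnegative couplings, the ISCO and the efficiency always stay within 0.5% and 0.25% of their Schwarzschild values.

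The results assume a nonrotating metric and nonnegative coefficients, and they concern the stable region connected to infinity. We proved an upper envelope for the flux only for the quasi-topological and Bardeen black holes. Whether the extremal metric of order two bounds the flux of its entire class remains open.
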